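\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\p{\mathbf{p}}
\DeclareMathOperator{\tab}{tab}

\begin{document}

\title[Bounded differences for multicolor BBS]{Bounded differences and limit theorems \\ for the randomized multicolor box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{center}{\bf Abstract}
\end{center}

A configuration of the basic $\kappa$-color box-ball system (BBS) determines $\kappa$ Young diagrams that do not change in time. For an i.i.d.\ configuration on $n$ sites, Kuniba and Lyu proved that the row lengths of these diagrams obey a large deviations principle and a strong law of large numbers, and that the latter persists under conditioning on highest states. We give a short proof of both theorems. From Greene's theorem we deduce two deterministic facts: each conserved energy grows by $0$ or $1$ when a site is inserted anywhere, and it is additive under concatenation up to a constant. The limit theorems then follow from elementary arguments for independent random variables, with no need for irreducibility of carriers, Perron--Frobenius theory, or ballot asymptotics. The proof also gives a Gaussian tail bound, valid for every $n$, whose constants do not depend on the number of colors or on their densities.
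\vspace{0.4cm}

\section{Introduction}

\subsection{The basic $\kappa$-color BBS}

Place at each site of $\mathbb{N}=\{1,2,\dots\}$ a letter from $\{0,1,\dots,\kappa\}$, with only finitely many letters nonzero. The letter $0$ stands for an empty box and a letter $j\ge 1$ for a ball of color $j$. In one time step of the \textit{basic $\kappa$-color BBS} \cite{TS,T}, every ball jumps once to the nearest empty box on its right. The colors move in the order $\kappa,\dots,1$, and balls of equal color move in order from left to right. Eventually the balls form \textit{solitons}, blocks that travel at a speed equal to their length.

The soliton lengths are the column lengths of a Young diagram $\mu^{(1)}$. This is the first of $\kappa$ \textit{invariant Young diagrams} $\mu^{(1)},\dots,\mu^{(\kappa)}$, whose definition is recalled in Section \ref{sec:R}. We write $\rho_i^{(a)}$ for the length of row $i$ of $\mu^{(a)}$. In particular, $\rho_i^{(1)}$ counts the solitons of length at least $i$.

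Let $\p=(p_0,\dots,p_\kappa)$ be a probability vector with positive entries. The random configuration $X^{n,\p}$ has independent letters of law $\p$ at the sites $1,\dots,n$ and is empty elsewhere. Here is a special case of the estimate behind our proof, Theorem \ref{thm:conc}.

\begin{corollary}\label{cor:uniform}
If $\p$ is uniform, then for all $\kappa,i,n\ge 1$ and $t\ge 0$,
\[
\PP\left(\left|\rho_i^{(1)}(X^{n,\p})-\frac{\kappa n}{(\kappa+1)\,i(i+1)}\right|\ge 2i+t\right)\le 2e^{-t^2/(2n)}.
\]
\end{corollary}

\subsection{Background}

Levine, Lyu and Pike \cite{LLP} proved linear growth of the rows for $\kappa=1$. For general $\kappa$, Kuniba, Lyu and Okado \cite{KLO} found a stationary law for the \textit{carriers} that compute the diagrams, and expressed the equilibrium shape through Schur polynomials. The limit theorems considered here are the main results of Kuniba and Lyu \cite{KL}. Formulas of Greene type and of tropical type are available for the first diagram $\mu^{(1)}$ \cite{LLPS,LPS}, but the only proof of the limit theorems for all the diagrams that we know of is the original one.

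That proof treats a row length as an additive functional of two coupled carriers. An explicit algorithm for the carrier step shows that the coupled chain is irreducible on its reachable states, so that the ergodic and large deviations theorems for finite Markov chains apply. Positivity of the rate function comes from analyticity of a Perron--Frobenius eigenvalue, and its finiteness from a surgery on `frozen' intervals. The conditioning is handled by asymptotics of a multidimensional ballot formula.

We treat a row length directly as a function of $n$ independent letters. The new ingredient is Theorem \ref{thm:stable}, which implies that this function has bounded differences and is almost additive. It rests on one identity for tableaux, Lemma \ref{lem:cut}, proved by exchanging a single letter in a family of monotone subwords. It takes the place of the algorithm, the coupled chain, the irreducibility lemma and the spectral analysis, and it reduces the surgery to a comparison with the mean.

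The other ingredients are known, and we include their short proofs. The stationary computation in Proposition \ref{prop:mean} is from \cite{KLO,KL}. The passage from almost additivity to large deviations is the block argument of Ruelle and Lanford \cite{Lan}; see \cite{CJPS,Cor} for far more general results of this kind. Dividing a tail bound by the probability of a highest state is the idea of \cite{KL}. We bound that probability with an inequality for Schur polynomials used in quantum spectrum estimation \cite{HM,CM}. Bounded differences have also been applied to another integrable system, the Toda lattice \cite{Agg}. The relation of our argument to the Yang--Baxter equation and to \cite{FOY} is explained in Remark \ref{rem:YB}.

\subsection{Notation}

Words and tableaux have letters in $\{0,\dots,\kappa\}$, and tableaux are semistandard. A \textit{subword} need not occupy consecutive positions, while a \textit{block} does. The length of a word $w$ is $|w|$. We identify $w$ with the configuration $w00\cdots$, so that $X^{n,\p}$ is a random word of length $n$. For a tableau $T$, let $\p^T$ be the product of $p_x$ over its entries $x$. We abbreviate the Schur polynomial $s_\lambda(p_0,\dots,p_\kappa)$ to $s_\lambda$; it is the sum of $\p^T$ over the tableaux of shape $\lambda$. The rectangle with $a$ rows and $c$ columns is $(c^a)$, and $s_\emptyset=1$.

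\subsection{Organization}

The theorems are stated in Section \ref{sec:main}, and Section \ref{sec:R} contains the definitions and the classical facts about tableaux that we use. Section \ref{sec:stable} proves the deterministic estimates. They are applied to the i.i.d.\ configuration in Section \ref{sec:limit} and to highest states in Section \ref{sec:highest}.

\section{Main results}\label{sec:main}

Fix $1\le a\le\kappa$ and $i\ge1$, and put
\begin{equation}\label{eq:eta}
\eta_i^{(a)}=\frac{s_{((i-1)^{a-1})}\,s_{(i^{a+1})}}{s_{(i^a)}\,s_{((i-1)^a)}}.
\end{equation}
A configuration is \textit{highest} if, for each $0\le j<\kappa$, every initial segment has at least as many letters $j$ as letters $j+1$. Let $Y^{n,\p}$ have the law of $X^{n,\p}$ conditioned to be highest. The next two theorems are the main results of \cite[Section 2]{KL}.

\begin{theorem}[SLLN for rows]\label{thm:SLLN}
We have $\eta_i^{(a)}\in(0,1]$, and the following hold as $n\to\infty$.
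\begin{description}
\item[(i)] $n^{-1}\rho_i^{(a)}(X^{n,\p})\to\eta_i^{(a)}$ almost surely.
\item[(ii)] If $p_0\ge\dots\ge p_\kappa$, then $n^{-1}\rho_i^{(a)}(Y^{n,\p})\to\eta_i^{(a)}$ almost surely, under any coupling of the $Y^{n,\p}$.
\end{description}
\end{theorem}

\begin{theorem}[LDP for rows]\label{thm:LDP}
There is a convex, lower semicontinuous function $\Lambda^*:\mathbb{R}\to[0,\infty]$ for which the following hold.
\begin{description}
\item[(i)] Every Borel set $F\subseteq\mathbb{R}$, with interior $\mathring F$ and closure $\bar F$, satisfies
\begin{align*}
-\inf_{\mathring F}\Lambda^*&\le\liminf_{n\to\infty}\frac1n\log\PP\big(n^{-1}\rho_i^{(a)}(X^{n,\p})\in F\big)\\
&\le\limsup_{n\to\infty}\frac1n\log\PP\big(n^{-1}\rho_i^{(a)}(X^{n,\p})\in F\big)\le-\inf_{\bar F}\Lambda^*.
\end{align*}
\item[(ii)] For some $\nu\in(\eta_i^{(a)},1]$, we have $0<\Lambda^*<\infty$ on $[0,\nu]\setminus\{\eta_i^{(a)}\}$.
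\end{description}
\end{theorem}

On the way we obtain the following bounds for finite $n$, which appear to be new.

\begin{theorem}[Concentration for rows]\label{thm:conc}
Let $n\ge1$ and $t\ge0$.
\begin{description}
\item[(i)] For every $\p$,
\[
\PP\big(|\rho_i^{(a)}(X^{n,\p})-n\eta_i^{(a)}|\ge 2ai+t\big)\le 2e^{-t^2/(2n)}.
\]
\item[(ii)] If $p_0\ge\dots\ge p_\kappa$, then
\[
\PP\big(|\rho_i^{(a)}(Y^{n,\p})-n\eta_i^{(a)}|\ge 2ai+t\big)\le 2(n+1)^{\kappa(\kappa+1)/2}e^{-t^2/(2n)}.
\]
\end{description}
\end{theorem}

\section{The combinatorial $R$ and the energy}\label{sec:R}

\subsection{Words and tableaux}

Let $\tab(w)$ be the tableau obtained by Schensted row insertion of the letters of $w$ from left to right. Its shape is the \textit{shape of $w$}. Write $v\equiv w$ when $\tab(v)=\tab(w)$. We use three textbook facts; see \cite[Chapters 1--3 and Appendix A.2]{Ful}.
\begin{description}
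\item[(T1)] The relation $\equiv$ is compatible with concatenation. A tableau $T$ is the insertion tableau both of its \textit{row word} (the rows, starting from the bottom one) and of its \textit{column word} (the columns, each read upward, starting from the left one). So $T$ may stand for either word in a product.
\item[(T2)] (Pieri rules) The shapes of $xw$ and $wx$, for a letter $x$, each arise from that of $w$ by adding a box. Each of $(T,x)\mapsto\tab(xT)$ and $(T,x)\mapsto\tab(Tx)$ is a bijection from the pairs with $T$ of shape $\lambda$ onto the tableaux whose shape is $\lambda$ plus a box. Appending a strictly decreasing word adds at most one box to each row.
\item[(T3)] (Greene's theorem \cite{Gre}) The number of boxes in the first $k$ rows of the shape of $w$ is the largest total length of $k$ disjoint, possibly empty, weakly increasing subwords of $w$. The same holds for the first $k$ columns and strictly decreasing subwords.
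\end{description}

Let $D(w)$ be the number of boxes below row $a$ in the shape of $w$. By (T3), it is the least number of letters of $w$ left uncovered by $a$ disjoint weakly increasing subwords. Hence, for all words $v,w$ and every letter $x$,
\begin{equation}\label{eq:D}
D(vxw)-D(vw)\in\{0,1\}.
\end{equation}

\subsection{Carriers and the invariant Young diagrams}

Fix $c\ge1$ and let $B$ be the set of tableaux of shape $(c^a)$. By (T2), the relation
\begin{equation}\label{eq:R}
xT\equiv T'y\qquad(T,T'\in B,\ \ x,y\text{ letters})
\end{equation}
defines a bijection $(T,x)\mapsto(y,T')$. This is the \textit{combinatorial $R$}, and $H(T,x)=D(xT)\in\{0,1\}$ is its \textit{local energy} \cite{Shi}. We say that a carrier in state $T$ reads $x$ and moves to the state $T'$.

If a carrier starts at $T_0\in B$, reads $w=x_1\cdots x_n$, and visits $T_1,\dots,T_n$, set
\[
E(T_0;w)=\sum_{k=1}^n D(x_kT_{k-1}).
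\]
Let $U\in B$ have all entries of row $r$ equal to $r-1$. The \textit{energy} of $w$ is $E_c^{(a)}(w)=E(U;w)$. Trailing zeros do not affect it, since $D(0T)=0$ by (T3). As in \cite[Section 3]{KL}, the rows of the invariant Young diagrams are defined by
\begin{equation}\label{eq:rho}
\rho_i^{(a)}=E_i^{(a)}-E_{i-1}^{(a)},\qquad E_0^{(a)}=0.
\end{equation}
For their time invariance and their meaning in terms of solitons, see \cite{FOY,Sak}. Our proofs use only the definition \eqref{eq:rho}.

\section{Bounded differences and almost additivity of the energy}\label{sec:stable}

\subsection{Dependence on the initial carrier}

\begin{example}
For $a=c=1$ the carrier holds the last letter read, and $E_1^{(1)}(w)$ counts the strict ascents of $0w$. Inserting a letter raises this count by $0$ or $1$, and changing the initial carrier alters it by at most $1$. \hfill$\blacktriangle$
\end{example}

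A larger carrier can remember a letter for arbitrarily long. Nevertheless, the total effect of that letter on the energy is no greater than in the example.

\begin{theorem}\label{thm:stable}
For all words $v,w$, every letter $x$ and every $T\in B$,
\begin{description}
\item[(i)] $|E(T;w)-E_c^{(a)}(w)|\le ac$;
\item[(ii)] $|E_c^{(a)}(vw)-E_c^{(a)}(v)-E_c^{(a)}(w)|\le ac$;
\item[(iii)] $E_c^{(a)}(vxw)-E_c^{(a)}(vw)\in\{0,1\}$.
\end{description}
\end{theorem}

We derive this from the following identities, which are proved in Subsection \ref{sub:cut}.

\begin{lemma}\label{lem:cut}
For $S,T\in B$ and every letter $x$,
\[
D(xST)=D(xS)+D(ST),\qquad D(STx)=D(ST)+D(Tx).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stable}}]
We claim that for each word $w$ there are an integer $e$ and a tableau $S\in B$ such that
\begin{equation}\label{eq:dual}
E(T;w)=e+D(ST)\qquad\text{for all }T\in B.
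\end{equation}
For the empty word take $e=0$ and $S=U$. Indeed, row $r$ of $U$ followed by row $r$ of $T$ is weakly increasing, so $D(UT)=0$.

Suppose \eqref{eq:dual} holds for $w$, and let $xT\equiv T'y$ as in \eqref{eq:R}. The second identity of Lemma \ref{lem:cut} gives
\begin{equation}\label{eq:step}
E(T;xw)=D(T'y)+e+D(ST')=e+D(ST'y)=e+D(SxT).
\end{equation}
Since $R$ is a bijection, $Sx\equiv x'S'$ for a letter $x'$ and a tableau $S'\in B$, neither of which depends on $T$. By the first identity, $E(T;xw)=e+D(x'S')+D(S'T)$. This is \eqref{eq:dual} for $xw$, and the claim follows by induction.

The rows of $S$ cover half the letters of $ST$, so $0\le D(ST)\le ac$. Thus \eqref{eq:dual} implies (i). Now let $T$ be the state reached from $U$ by reading $v$. Then $E_c^{(a)}(vw)=E_c^{(a)}(v)+E(T;w)$, so (ii) follows from (i). With the same $T$, \eqref{eq:dual} and \eqref{eq:step} give
\[
E_c^{(a)}(vxw)-E_c^{(a)}(vw)=E(T;xw)-E(T;w)=D(SxT)-D(ST),
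\]
which is $0$ or $1$ by \eqref{eq:D}.
\end{proof}

\subsection{An exchange argument and proof of Lemma \ref{lem:cut}}\label{sub:cut}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:cut}}]
Reverse a word and replace each letter $j$ by $\kappa-j$. This operation preserves $D$, by (T3), and it permutes the row words of the tableaux in $B$. It exchanges the two identities, so we prove only the first. Let $z$ be the bottom left entry of $S$.

\textit{Case $x>z$.} Write $S$ as its column word. In $xST$, the initial $x$ is then followed by a strictly decreasing block of $a$ letters, all less than $x$. Consider $a$ disjoint weakly increasing subwords, one of which uses the initial $x$. That subword misses the block, and each of the other $a-1$ meets it at most once. So some letter of the block is unused, and it can take the place of $x$. By (T3), the shapes of $xST$ and $ST$ have equally many boxes in their first $a$ rows. Hence $D(xST)=1+D(ST)$. The same argument without $T$ gives $D(xS)=1$.

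\textit{Case $x\le z$.} Write $S$ as its row word. Now $x$ is followed by a weakly increasing block of $c$ letters, all at least $x$. Consider $c$ disjoint strictly decreasing subwords, one of which uses the initial $x$. Again that subword misses the block and each of the others meets it at most once, so an unused letter of the block can take the place of $x$. By (T2) and (T3), the box that $x$ adds to the shape of $ST$ lies to the right of column $c$.

The word $xS$ is covered by $a$ weakly increasing subwords, as $x$ can precede the bottom row of $S$. So $D(xS)=0$. Appending the $c$ columns of $T$ one at a time, we see from (T2) that each row below row $a$ in the shape of $xST$ has at most $c$ boxes. The added box is therefore in the first $a$ rows, and $D(xST)=D(ST)$.
\end{proof}

\begin{remark}\label{rem:YB}
The two cases are those that determine the local energy in \cite[Section 4]{KL}. The equality $D(xT)+D(ST')=D(x'S')+D(S'T)$ of our two evaluations of $D(SxT)$ is a special case of the Yang--Baxter equation for the affine combinatorial $R$. Fukuda, Okado and Yamada \cite{FOY} apply that equation site by site to prove conservation of energy. The induction for \eqref{eq:dual} is a variant of their argument, used here to control the dependence on the initial carrier. Recognizing the common value as $D(SxT)$ is what gives both the direct proof and the sharp bound in Theorem \ref{thm:stable} (iii).
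\end{remark}

\section{Proof of limit theorems for the rows}\label{sec:limit}

From now on write $\rho=\rho_i^{(a)}$, $\eta=\eta_i^{(a)}$, $X^n=X^{n,\p}$ and $K=2ai$. By \eqref{eq:rho} and Theorem \ref{thm:stable},
\begin{equation}\label{eq:stable}
|\rho(vxw)-\rho(vw)|\le1,\qquad |\rho(vw)-\rho(v)-\rho(w)|\le K.
\end{equation}
In particular $|\rho(w)|\le|w|$.

\subsection{Concentration and SLLN for the rows}

\begin{proposition}\label{prop:mean}
For all $n\ge1$ we have $|\EE\rho(X^n)-n\eta|\le K$. Moreover, $\eta\in(0,1]$.
\end{proposition}

\begin{proof}
Let $c\ge1$, and give $B$ the law $\pi(T)=\p^T/s_{(c^a)}$. The bijection \eqref{eq:R} preserves the multiset of letters. So if $(T,x)$ has law $\pi\otimes\p$, then so does $(T',y)$. Also $D(xT)=0$ exactly when $xT$ has shape $(c+1,c^{a-1})$, so by (T2),
\[
\EE D(xT)=\eps_c:=1-\frac{s_{(c+1,c^{a-1})}}{s_{(c^a)}}.
\]
Start a carrier from $T_0\sim\pi$, independent of $X^n$. By induction, each of its states has law $\pi$ and is independent of the next letter. Thus $\EE E(T_0;X^n)=n\eps_c$, and Theorem \ref{thm:stable} (i) gives
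\[
|\EE E_c^{(a)}(X^n)-n\eps_c|\le ac.
\]
This also holds for $c=0$, where $\eps_0=1-s_{(1)}=0$.

It remains to check that $\eps_i-\eps_{i-1}=\eta$. The Jacobi--Trudi formula states that $s_\lambda=\det(h_{\lambda_j-j+k})_{j,k}$, where $h_m=s_{(m)}$ for $m\ge0$ and $h_m=0$ for $m<0$. The Desnanot--Jacobi identity for a square matrix $M$ of order $a+1$ states that
\[
\det M\,\det M^{1,2}_{1,a+1}=\det M^1_1\,\det M^2_{a+1}-\det M^1_{a+1}\,\det M^2_1,
\]
where superscripts mark deleted rows and subscripts deleted columns. For $M=(h_{i-j+k})_{j,k=1}^{a+1}$ this reads, factor by factor,
\[
s_{(i^{a+1})}\,s_{((i-1)^{a-1})}=s_{(i^a)}\,s_{(i,(i-1)^{a-1})}-s_{((i-1)^a)}\,s_{(i+1,i^{a-1})}.
\]
Division by $s_{(i^a)}s_{((i-1)^a)}$ gives $\eta=\eps_i-\eps_{i-1}$. Since each $\eps_c$ is in $[0,1]$, we have $\eta\le1$. Finally $\eta>0$, because the shapes in \eqref{eq:eta} have at most $\kappa+1$ rows.
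\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:conc} (i) and \ref{thm:SLLN} (i)}]
McDiarmid's inequality \cite{McD} states that if a function $Z$ of $n$ independent variables changes by at most $b$ when any one variable is changed, then $\PP(|Z-\EE Z|\ge t)\le2e^{-2t^2/(nb^2)}$. Changing a letter is a deletion followed by an insertion, so by \eqref{eq:stable} this applies to $Z=\rho(X^n)$ with $b=2$. With Proposition \ref{prop:mean}, it gives Theorem \ref{thm:conc} (i). For $t=n^{2/3}$ the bound is summable, and the Borel--Cantelli lemma gives Theorem \ref{thm:SLLN} (i).
\end{proof}

Corollary \ref{cor:uniform} is the case of uniform $\p$ and $a=1$, where $h_c=\binom{\kappa+c}{c}(\kappa+1)^{-c}$ and so $\eps_c=\frac{\kappa}{\kappa+1}\cdot\frac{c}{c+1}$.

\subsection{Large deviations principle for the rows}

For $u\in\mathbb{R}$ and $\delta>0$, let
\[
L_n(u,\delta)=\frac1n\log\PP\big(|\rho(X^n)-nu|<n\delta\big)\in[-\infty,0],
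\]
and set
\[
\underline L(u)=\inf_{\delta>0}\liminf_{n\to\infty}L_n(u,\delta),\qquad
\overline L(u)=\inf_{\delta>0}\limsup_{n\to\infty}L_n(u,\delta),\qquad
\Lambda^*=-\overline L.
\]
If $\limsup_n L_n(u,\delta)<\gamma$, then $\overline L<\gamma$ throughout $(u-\delta,u+\delta)$. So $\Lambda^*$ is lower semicontinuous.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:LDP} (i)}]
Let $u=\theta u_1+(1-\theta)u_2$ with $0<\theta<1$. Fix $\delta>0$ and integers $l,m\ge K/\delta$. Cut $X^n$ into $\lfloor\theta n/l\rfloor$ blocks of length $l$, then $\lfloor(1-\theta)n/m\rfloor$ blocks of length $m$, and a remainder of length less than $l+m$. There are at most $\delta n/K$ cuts. By \eqref{eq:stable}, $\rho(X^n)$ is within $\delta n$ of the sum of $\rho$ over the pieces.

If $|\rho-lu_1|<l\delta$ on every block of the first kind and $|\rho-mu_2|<m\delta$ on every block of the second kind, it follows that $|\rho(X^n)-nu|\le2\delta n+O(1)$. The blocks are independent, so for large $n$,
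\[
L_n(u,3\delta)\ge\theta L_l(u_1,\delta)+(1-\theta)L_m(u_2,\delta).
\]
Take the lower limit in $n$, then the upper limits in $l$ and $m$, and let $\delta\to0$. We obtain
\[
\underline L(u)\ge\theta\,\overline L(u_1)+(1-\theta)\,\overline L(u_2).
\]
The case $u_1=u_2$ shows that $\underline L=\overline L$, and the general case shows that $\Lambda^*$ is convex.

If $u\in\mathring F$, then $F$ contains an interval around $u$. So the lower limit in the theorem is at least $\underline L(u)=-\Lambda^*(u)$. For the upper bound, let $\gamma>-\inf_{\bar F}\Lambda^*$. Each $u\in\bar F$ has a radius $\delta_u$ with $\limsup_nL_n(u,\delta_u)<\gamma$. Finitely many of the intervals $(u-\delta_u,u+\delta_u)$ cover $\bar F\cap[-1,1]$. Since $|\rho(X^n)|\le n$, a union bound shows that the upper limit in the theorem is at most $\gamma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:LDP} (ii)}]
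For $0<\delta<|u-\eta|$, Theorem \ref{thm:conc} (i) gives $\limsup_nL_n(u,\delta)\le-(|u-\eta|-\delta)^2/2$. Hence
\[
\Lambda^*(u)\ge\tfrac12(u-\eta)^2>0\qquad\text{for all }u\ne\eta.
\]

Every word of length $n$ has probability at least $(\min_jp_j)^n$. So $\Lambda^*(u)$ is finite whenever $u$ is a limit of $\rho(w)/|w|$ along words whose lengths tend to infinity. The words $00\cdots0$ have $\rho=0$, so $u=0$ is such a limit. By convexity, it suffices to find another such limit $\nu\in(\eta,1]$.

Put $f(w)=\rho(w)-\eta|w|$. Like $\rho$, it is additive up to an error $K$. We claim that $f(w)>K$ for some word $w$. Suppose instead that $f\le K$ on all words, and let $z$ be a word of zeros so long that $f(z)=-\eta|z|\le-6K$. Then for all words $v,v'$,
\[
f(vzv')\le f(v)+f(z)+f(v')+2K\le-2K.
\]
The word $X^n$ contains $z$ as a block with probability tending to $1$. Hence $\limsup_n\EE f(X^n)\le-2K$, contrary to Proposition \ref{prop:mean}.

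Take $w$ with $f(w)>K$. Its $k$-fold repetition $w^k$ has $f(w^k)\ge k(f(w)-K)$, so
\[
\eta+\frac{f(w)-K}{|w|}\le\frac{\rho(w^k)}{|w^k|}\le1.
\]
Any limit point of these ratios serves as $\nu$.
\end{proof}

\begin{remark}
A lower semicontinuous rate function is unique \cite[Lemma 4.1.4]{DZ}. So $\Lambda^*$ is the same function that is described in \cite{KL} as the Legendre transform of a logarithmic principal eigenvalue.
\end{remark}

\section{Conditioning on the highest states}\label{sec:highest}

Any polynomial lower bound on the probability of a highest state is enough for us. The following one needs no case distinction for equal densities. Its proof uses the estimate of $s_\lambda$ by its largest monomial from \cite{HM} and \cite[Theorem 1]{CM}.

\begin{proposition}\label{prop:highest}
If $p_0\ge\dots\ge p_\kappa$, then $\PP(X^n\text{ is highest})\ge(n+1)^{-\kappa(\kappa+1)/2}$.
\end{proposition}

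\begin{proof}
Let $\lambda$ range over the partitions of $n$ with at most $\kappa+1$ rows. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$, and put $\p^\lambda=\prod_rp_{r-1}^{\lambda_r}$. Placing $k$ in row $x_k+1$ is a bijection from highest words $x_1\cdots x_n$ to standard tableaux of these shapes. Thus
\[
\PP(X^n\text{ is highest})=\sum_\lambda f^\lambda\p^\lambda,
\qquad\text{while}\qquad
1=s_{(1)}^n=\sum_\lambda f^\lambda s_\lambda
\]
by $n$ applications of (T2).

In a tableau $T$ of shape $\lambda$, the entries of row $r$ are at least $r-1$, so $\p^T\le\p^\lambda$. Given $\lambda$, the tableau is determined by the numbers of letters $j$ in row $r$ for $1\le r\le j\le\kappa$, each of which is between $0$ and $n$. Therefore $s_\lambda\le(n+1)^{\kappa(\kappa+1)/2}\p^\lambda$. Comparing the two sums completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:conc} (ii) and \ref{thm:SLLN} (ii)}]
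By Proposition \ref{prop:highest}, the conditioning multiplies the probability of any event by at most $(n+1)^{\kappa(\kappa+1)/2}$. So Theorem \ref{thm:conc} (ii) follows from part (i). For $t=n^{2/3}$ the bound is still summable. The Borel--Cantelli lemma, which requires nothing of the joint law of the $Y^{n,\p}$, now gives Theorem \ref{thm:SLLN} (ii).
\end{proof}

\end{document}
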